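\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newenvironment{proof1}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nodal line estimates on curvilinear rectangles by a quotient argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the estimates of Beck, Canzani and Marzuola for the position, width, slope and curvature of the nodal line of the second Dirichlet eigenfunction of a curvilinear rectangle. After division by the lowest transverse mode, the nodal line is a regular level curve up to the boundary, and all the estimates follow by implicit differentiation. For small perturbations, which is the setting of the original argument, the proof is complete in about two pages. A separate last section removes the smallness assumption.
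\end{abstract}

\maketitle

\section{Introduction and statement of results}

Sand scattered on a vibrating plate collects along the curves that stay at rest. For a membrane with a fixed edge these curves are the zero sets of Dirichlet eigenfunctions. On a long rectangle, the second eigenfunction vanishes on the segment that cuts the long sides in half. Beck, Canzani and Marzuola \cite{BCM}, building on work of Jerison \cite{J} and Grieser--Jerison \cite{GJ1,GJ2}, estimated how far this segment can move, tilt and bend when all four sides are perturbed. The purpose of this article is to give a simpler proof of their theorem.

We first recall their class of domains. Let $N\geq5$, $\eta>0$, $0<\delta<\tfrac15$, and put $\eps=\delta/N^3$. Consider a domain
\[
\Omega=\{(x,y):\ \phi_B(x)<y<\phi_T(x),\ \ \phi_L(y)<x<\phi_R(y)\}.
\]
The top and bottom are given by smooth functions on $[-\tfrac12,N+\tfrac12]$ with
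\[
|\phi_B|,\ |\phi_T-1|\leq\eps,\qquad |\phi_B^{(j)}|,\ |\phi_T^{(j)}|\leq\tilde C_j\eps\quad(j\geq1),
\]
and the sides by continuous functions with
\[
-\eta\leq\phi_L\leq0,\qquad N\leq\phi_R\leq N+\eta .
\]
In \cite{BCM} two derivatives of $\phi_L$ and $\phi_R$ are also bounded by $\eta$, but we will not need this. Since $\Omega$ lies over $[-\tfrac12,N+\tfrac12]$, we may assume that $\eta\leq\tfrac12$.

Let $\mu$ be the second Dirichlet eigenvalue of $\Omega$, let $v$ be a corresponding eigenfunction with $\|v\|_{L^\infty}=1$, and let $\Gamma=\{v=0\}\cap\Omega$. We write $\pi_x$ for the projection onto the $x$-axis. Positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $\tilde C_1,\dots,\tilde C_4$.

\begin{thm}\label{thm:main}
The nodal set $\Gamma$ is a smooth graph $x=g(y)$ that joins the bottom of $\Omega$ to the top. Its closure meets $\pa\Omega$ at exactly two points, and it does so orthogonally. Moreover $|g-\tfrac N2|\leq C(\eta+\delta)$, and
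\[
\diam(\pi_x(\Gamma))+|g'|+|g''|\leq C\Big(\eta e^{-cN}+\frac{\delta}{N^2}\Big).
\]
\end{thm}

This contains Theorem 1.1 of \cite{BCM}, where $|g-\tfrac N2|$ is bounded by $CN(\eta+\delta/N)$. (We refer throughout to the arXiv version.)

The difficulty in Theorem \ref{thm:main} is that $\nabla v$ vanishes at the ends of $\Gamma$. In \cite{BCM} this is overcome by rotating the domain once for each point of $\Gamma$, expanding each rotated eigenfunction in a curved Fourier basis, and finding cancellations in Taylor expansions at the boundary. We instead divide $v$ by a fixed function that vanishes simply on the top and bottom. The gradient of the quotient does not vanish on $\overline\Gamma$, so one computation covers the whole curve, and orthogonality is read off from the equation. To estimate the quotient we compare $v$ with an exact separated solution, found by Fourier series in a straight rectangle inside $\Omega$.

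The argument in \cite{BCM} is perturbative. Its Lemmas 3.3 and 3.4 assume that two quantities $\Lambda_1,\Lambda_2$ are positive, and this is deduced from approximations with error $C(\eta+\delta)$ in its Proposition 4.3. It therefore applies when $\eta+\delta$ is small, and in that range Sections \ref{sec:ansatz}--\ref{sec:proof} below are a complete proof. The theorem itself is stated without any smallness, and for large $\tilde C_1$ it allows nearly vertical boundaries. In Section \ref{sec:conformal} we prove the one further proposition needed to cover all parameters.

Several of our ingredients come from earlier work. The reduction to the first transverse Fourier mode is that of \cite{GJ1,GJ2,BCM}. Quotients of functions that vanish on the boundary are the subject of higher order boundary Harnack estimates \cite{DS}, although elementary division suffices here. Locating a nodal line through the eigenvalues of its nodal domains is in the spirit of \cite{J}, and Courant's theorem is used to pass from local to global information in \cite{KT}. The positivity of $\Re f'$ in Section \ref{sec:conformal} is classical for conformal maps onto domains convex in one direction \cite{HS}.

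That the second nodal line should reach the boundary was conjectured by Payne \cite{P}, and was proved for smooth convex domains by Melas \cite{M}. A recent preprint of Chen, Long and Zhang \cite{CLZ} treats all simply connected planar domains. We do not use these results, but the weighted bounds for Green potentials in Section \ref{sec:conformal} are close in method to \cite[Section 3]{CLZ}.

\subsection*{Outline of the paper}
Section \ref{sec:ansatz} introduces the quotient and states two propositions about it, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:nodal}. Section \ref{sec:proof} proves the first proposition, and the second for small $\eta+\delta$. Section \ref{sec:conformal} proves the second in general.

\section{The quotient ansatz}\label{sec:ansatz}

For $0<x<N$ we write
\[
v=qS,\qquad S(x,y)=\sin\frac{\pi(y-\phi_B(x))}{\phi_T(x)-\phi_B(x)}.
\]
Both $v$ and $S$ are smooth up to the top and bottom and vanish there, while $\nabla S$ does not. Hence $q$ is also smooth up to the top and bottom.

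The domain contains the rectangle $(0,N)\times(\eps,1-\eps)$. With $\ell=1-2\eps$, we set
\[
e_k(y)=\sin\frac{k\pi(y-\eps)}{\ell},\qquad v_k(x)=\frac2\ell\int_\eps^{1-\eps}v(x,y)e_k(y)\ud y,
\]
and we measure errors by
\[
\cE(x)=\eta e^{-d(x)}+\eps,\qquad d(x)=\min\{x,N-x\}.
\]
The first proposition says that $q$ is nearly a function of $x$ alone, and the second that it crosses zero transversally.

\begin{prop}\label{prop:upper}
At each point of $\overline\Omega$ with $d(x)\geq1$,
\[
|q-v_1|+|q_x-v_1'|+|q_y|+|q_{xy}|+|q_{yy}|\leq C\cE(x),\qquad |q_{xx}|\leq C.
\]
\end{prop}

\begin{prop}\label{prop:lower}
The function $v$ has one strict sign on $\Omega\cap\{x\leq\tfrac N4\}$ and the opposite sign on $\Omega\cap\{x\geq\tfrac{3N}4\}$. On $\Gamma$ we have $|q_x|\geq c/N$.
\end{prop}

We will also use two consequences of Courant's theorem, by which $\{v>0\}$ and $\{v<0\}$ are connected. A \emph{cross-cut} means a simple arc in $\Omega\cap\{0<x<N\}$ with two distinct endpoints on the top or bottom.

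\begin{lem}\label{lem:courant}
\textup{(a)} If $v$ has opposite strict signs on two cross-cuts joining the bottom to the top, then it keeps these signs on the two outer parts of $\Omega$.

\textup{(b)} If $v$ vanishes on a cross-cut and changes sign across it, then this cross-cut is all of $\Gamma$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:courant}}
A nodal domain that avoids a cross-cut lies on one side of it. Thus $v$ does not change sign in any of the parts in question, and by the strong maximum principle it has no zero there.
\end{proof1}

\begin{lem}\label{lem:eigen}
We have
\[
\frac{\pi^2}{(1+2\eps)^2}+\frac{4\pi^2}{(N+2\eta)^2}\leq\mu\leq\frac{\pi^2}{(1-2\eps)^2}+\frac{4\pi^2}{N^2},
\]
and $\Gamma$ contains a point with $|x-\tfrac N2|\leq\eta+\tfrac35\delta$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:eigen}}
The bounds on $\mu$ follow from domain monotonicity. A nodal domain has first eigenvalue $\mu$. If its projection has length $l$, it lies in an $l\times(1+2\eps)$ rectangle, so $l^{-2}\leq4N^{-2}+8.1\eps$ and $l>\tfrac N2-\tfrac35\delta$. Both nodal domains therefore meet the connected set $\Omega\cap\{|x-\tfrac N2|\leq\eta+\tfrac35\delta\}$, and $v$ has a zero in it.
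\end{proof1}

\section{Estimates on the nodal line}\label{sec:nodal}

\begin{proof1}{Theorem \ref{thm:main}}
By Proposition \ref{prop:lower}, $\Gamma$ lies in $\{\tfrac N4<x<\tfrac{3N}4\}$, and each of its components is a smooth graph $x=g(y)$. Differentiating $q(g(y),y)=0$ gives
\[
g'=-\frac{q_y}{q_x},\qquad g''=-\frac{q_{yy}+2q_{xy}g'+q_{xx}(g')^2}{q_x}.
\]
Put $\cE_0=\eta e^{-N/4}+\eps$, and note that $N^2\cE_0\leq C$. The two propositions give $|g'|\leq CN\cE_0$, and then $|g''|\leq CN(\cE_0+N\cE_0^2+N^2\cE_0^2)\leq CN\cE_0$. Hence
\[
|g'|+|g''|\leq C\big(\eta e^{-N/5}+\delta N^{-2}\big).
\]

Since its slope is bounded, each component has two distinct endpoints, and these lie on the top or bottom. By Lemma \ref{lem:courant}(b) there is only one component. It separates the two ends of $\Omega$, where $v$ has opposite signs, so it joins the bottom to the top. The bound on $g'$ gives the bound on $\diam(\pi_x(\Gamma))$, and Lemma \ref{lem:eigen} then gives the bound on $|g-\tfrac N2|$.

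At an endpoint we have $q=S=0$, and therefore
\[
0=-\mu v=\Delta(qS)=2\nabla q\cdot\nabla S.
\]
Here $\nabla q$ and $\nabla S$ are nonzero normals to $\overline\Gamma$ and $\pa\Omega$, so the two curves meet orthogonally.
\end{proof1}

\section{Proof of Proposition \ref{prop:upper}, and small perturbations}\label{sec:proof}

\begin{proof1}{Proposition \ref{prop:upper}}
We have $|\Delta v|\leq\mu$. Comparing $\pm v$ with $\tfrac\mu2(y+\eps)(1+\eps-y)$, with $2\mu(1-e^{-x-\eta})\cos(y-\tfrac12)$, and with the mirror image of the latter, we obtain
\begin{equation}\label{eq:barrier}
|v|\leq C\eps\quad\text{for }y\notin(\eps,1-\eps),\qquad |v|\leq C\eta\quad\text{for }x\notin(0,N).
\end{equation}
Two integrations by parts in $y$ now give
\begin{equation}\label{eq:ode}
v_k''+\big(\mu-k^2\pi^2\ell^{-2}\big)v_k=O(k\eps)\qquad\text{on }(0,N).
\end{equation}
For $k\geq2$ the coefficient is at most $-k^2$, so the maximum principle yields
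\[
|v_k(x)|\leq C\eps/k+\big(|v_k(0)|+|v_k(N)|\big)e^{-d(x)}.
\]
By Parseval's identity and \eqref{eq:barrier},
\begin{equation}\label{eq:L2}
\|v(x,\cdot)-v_1(x)e_1\|_{L^2(\eps,1-\eps)}\leq C\cE(x).
\end{equation}

Fix $x_0$ with $d(x_0)\geq1$, and put $U_r=\Omega\cap\{|x-x_0|<r\}$. Let $a(x)$ solve $a''+(\mu-\pi^2\ell^{-2})a=0$ with the same value and derivative as $v_1$ at $x_0$. Since $v_1$ and $v_1''$ are bounded, so is $v_1'$. Thus on $U_1$ the function $a$ is bounded in $C^4$, and $a-v_1=O(\eps)$ by \eqref{eq:ode}.

The function $u=v-ae_1$ solves $(\Delta+\mu)u=0$ exactly. Its norm in $L^2(U_1)$ is $O(\cE(x_0))$ by \eqref{eq:barrier} and \eqref{eq:L2}. Its values on the top and bottom are those of $-ae_1$, and are $O(\eps)$ in $C^4$. We apply the local boundary estimate \cite[Chapters 6 and 8]{GT}
\[
\|u\|_{C^3(U_{1/2})}\leq C\big(\|u\|_{L^2(U_1)}+\|u(\cdot,\phi_B)\|_{C^4}+\|u(\cdot,\phi_T)\|_{C^4}\big),
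\]
where the last two norms are over $|x-x_0|<1$. As $e_1-S=O(\eps)$ in $C^3$, it follows that $F=v-aS$ is $O(\cE(x_0))$ in $C^3(U_{1/2})$.

Now $F$ vanishes on the top and bottom, so dividing it by $S$ costs one derivative. Indeed, in the lower half of $U_{1/2}$,
\[
\frac FS=\frac{y-\phi_B}{S}\int_0^1F_y\big(x,\phi_B+\xi(y-\phi_B)\big)\ud\xi ,
\]
where the first factor is bounded in $C^2$, and the upper half is the same. Hence $\|q-a\|_{C^2(U_{1/2})}\leq C\cE(x_0)$. Evaluating at $x=x_0$ proves the proposition.
\end{proof1}

\begin{proof1}{Proposition \ref{prop:lower} for small $\eta+\delta$}
By Lemma \ref{lem:eigen}, $\mu-\pi^2\ell^{-2}=\kappa^2$ with $\kappa=\frac{2\pi}N(1+O(\eta+\delta))$. We solve \eqref{eq:ode} for $k=1$ starting from $x=0$, where $v_1=O(\eta)$. Since $\eps N^2\leq\delta$, there is a constant $A$ such that on $[0,N]$
\[
v_1=A\sin\kappa x+O(\eta+\delta),\qquad v_1'=A\kappa\cos\kappa x+O\big((\eta+\delta)/N\big).
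\]
By \eqref{eq:barrier} and \eqref{eq:L2}, the $L^2$ norm of $v$ on every vertical line is $O(|A|+\eta+\delta)$. Extended by zero, $|v|$ is a subsolution of $\Delta+\mu$, so the local maximum principle \cite[Theorem 8.17]{GT} gives $1=\|v\|_{L^\infty}\leq C(|A|+\eta+\delta)$. Thus $|A|\geq c$.

On $[\tfrac N3,\tfrac{2N}3]$ we have $|\cos\kappa x|\geq\tfrac13$ and $\cE(x)\leq C(\eta+\delta)/N$. Proposition \ref{prop:upper} then shows that $|q_x|\geq c/N$ there, and that $q$ has opposite strict signs on the segments $x=\tfrac N3$ and $x=\tfrac{2N}3$. Lemma \ref{lem:courant}(a) finishes the proof.
\end{proof1}

This proves Theorem \ref{thm:main} whenever $\eta+\delta$ is sufficiently small, uniformly in $N\geq5$.

\section{Conformal coordinates and constant tracking}\label{sec:conformal}

We now prove Proposition \ref{prop:lower} for all parameters. The top and bottom may be steep, so elliptic estimates with unspecified constants no longer suffice. Until the last step we use only that they are smooth graphs within $\eps$ of two horizontal lines.

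Dilate the plane by $\pi$, keeping the names $x,y,\Omega,v$. Then $-\Delta v=\lambda v$ with $\lambda=\mu/\pi^2$. From here on we write $\lambda=1+\kappa^2$, and
\[
n=5/N\leq1,\qquad\gamma=n^3/300 .
\]
We have $2\eps\leq0.96\gamma$, and Lemma \ref{lem:eigen} gives $\kappa\geq0.32n$ and $\lambda\leq1.17$.

\subsection*{The conformal map}
Outside $0\leq x\leq\pi N$, use a fixed cutoff to interpolate between the bottom and $y=-\pi\eps$, and between the top and $y=\pi+\pi\eps$. This gives an infinite strip $\Omega_\infty\supset\Omega$, which is straight outside a compact set and agrees with $\Omega$ for $0<x<\pi N$. Let
\[
f:\Sigma=\{z=s+it:\ 0<t<\pi\}\to\Omega_\infty
\]
be a conformal map fixing both ends. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom} and reflection near the ends, $f$ is smooth on $\overline\Sigma$, $f'\neq0$ there, and $f'\to1+2\eps$ at both ends. Put
\[
\theta=\arg f',\quad r=\Re f',\quad\nu=|f'|^2-1,\quad\chi=\Im f-t,\quad X(s)=\Re f(s+\tfrac{i\pi}2).
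\]

\begin{lem}\label{lem:map}
In $\Sigma$ we have $|\theta|<\tfrac\pi2$, $|\chi|\leq\pi\eps$, and
\[
|f'-1|\leq\frac{2\eps}{\sin t},\qquad|\nu|\sin t\leq\gamma(1+2r),\qquad|\Re f(s+it)-X(s)|<0.2 .
\]
\end{lem}

\begin{proof1}{Lemma \ref{lem:map}}
The functions $\theta$ and $\chi$ are bounded and harmonic, and they obey the stated bounds on $\pa\Sigma$, where $\tan\theta$ is the slope of the boundary. The Schwarz--Pick lemma for $f-z$, which maps $\Sigma$ into a strip of width $2\pi\eps$, gives the bound on $f'-1$.

For $\gamma\leq t\leq\pi-\gamma$ this bound implies $\Re(1/f')\geq\sin t/(\sin t+2\eps)\geq\tfrac12$. The maximum principle then gives $\Re(1/f')\geq t/(2\gamma)$ for $t\leq\gamma$, and likewise near $t=\pi$. Hence $|f'|^2\sin t\leq(\sin t+2\gamma)r$ everywhere, so $\nu\sin t\leq\gamma(1+2r)$. In the other direction, $-\nu\sin t\leq(1-r^2)\sin t\leq\gamma(1+r)$.

Finally, $\Re f$ increases with $s$, so it lies between its averages over $[s-0.2,s]$ and $[s,s+0.2]$. Since $\pa_t\Re f=-\chi_s$, these averages have $t$-derivative at most $5\pi\gamma$ in size. As $|X'-1|\leq\gamma$, they differ from $X(s)$ by at most $0.1(1+\gamma)+\tfrac52\pi^2\gamma<0.2$.
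\end{proof1}

For $\zeta=\sigma+i\tau$, the Green function of $\Sigma$ is
\[
G(z,\zeta)=\frac1{2\pi}\artanh\frac pb,\qquad p=\sin t\sin\tau,\quad b=\cosh(s-\sigma)-\cos t\cos\tau .
\]
We write $G[\,\cdot\,]$ for the Green potential, and put $T=G[|f'|^2]$. The second bound below will handle the places where $\theta$ is close to $\pm\tfrac\pi2$.

\begin{lem}\label{lem:potential}
For $|\alpha|\leq\tfrac12$ we have $\lambda G[|\nu|e^{\alpha s}\sin t]\leq7.2\gamma e^{\alpha s}\sin t$. Moreover $T|\tan\theta|\leq9\gamma$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:potential}}
The function $h=4(\cos\frac t2+\sin\frac t2-1)$ satisfies $-h''-\tfrac14h=1$ and $\sin t\leq h\leq2\sin t$. Let $B=e^{\alpha s}\big((3+10\gamma)h-\tfrac12\chi\sin2t\big)$. Then $0\leq B\leq6.1e^{\alpha s}\sin t$, and by Lemma \ref{lem:map}
\[
-e^{-\alpha s}\Delta B\geq3+10\gamma+2\chi_t\cos2t+\big(\alpha\chi_s+(\tfrac{\alpha^2}2-2)\chi\big)\sin2t\geq3+2\chi_t=1+2r .
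\]
Thus $G[|\nu|e^{\alpha s}\sin t]\leq\gamma B$, which gives the first bound.

Comparison with $\tfrac12(\Im f+\pi\eps)(\pi+\pi\eps-\Im f)$ gives $T\leq\tfrac12(t+\pi\gamma)(\pi-t+\pi\gamma)$. For $2\gamma\leq t\leq\pi-2\gamma$ we therefore have $T\leq4.1\sin t$. Since $|\sin\theta|\leq2\eps/\sin t\leq\tfrac12$ there, the second bound holds in this range.

For $t\leq2\gamma$, note that $t|f'|\leq3\gamma$, and consider
\[
B_\pm=8\gamma(\tfrac\pi2\pm\theta)+54\gamma^2(\tfrac{\pi^2}4-\theta^2)-t^2|f'|^2 .
\]
Let $j=t|\nabla\theta|=t|\nabla\log|f'||$. Then $\Delta(t^2|f'|^2)\geq|f'|^2(2-8j+4j^2)$ and $54\gamma^2\Delta(\theta^2)\geq12|f'|^2j^2$. Hence
\[
-\Delta B_\pm\geq|f'|^2\big(1+(1-4j)^2\big)\geq-\Delta T .
\]
On $t=0$ we have $B_\pm\geq0=T$, and on $t=2\gamma$ we have $B_\pm\geq\tfrac{8\pi}3\gamma\geq T$. So $T\leq\min B_\pm\leq9\gamma(\tfrac\pi2-|\theta|)\leq9\gamma|\cot\theta|$. The layer next to $t=\pi$ is the same.
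\end{proof1}

\subsection*{The quotient in conformal coordinates}
Extend $v$ by zero, and let $w=v\circ f$ and $Q=w/\sin t$. The positive and negative parts of $w$ are subsolutions of $\Delta+\lambda|f'|^2$, so the Riesz decomposition gives $w^\pm=\lambda G[|f'|^2w^\pm]-G[m^\pm]$ with measures $m^\pm\geq0$. In particular $Q$ is bounded. We renormalize $v$ so that $\sup|Q|=1$. With $m=m^+-m^-$, we then have
\begin{equation}\label{eq:riesz}
w=\lambda G[|f'|^2w]-G[m],\qquad G[|m|]\leq\lambda T .
\end{equation}

Define $s_\pm$ by $X(s_-)=0.2$ and $X(s_+)=\pi N-0.2$, and put $D(s)=\min\{s-s_-,s_+-s\}$. By Lemma \ref{lem:map}, $15<s_+-s_-\leq\pi N-0.3$. The region $D\geq0$ is mapped into $\Omega$, so $m=0$ there, and $w=0$ where $D\leq-2$.

We separate the part of $Q$ that is due to $\nu$ by setting
\begin{equation}\label{eq:J}
J=\frac{\lambda G[\nu w]}{\sin t},\qquad\text{so that}\qquad|J|\leq\rho:=\frac{\lambda G[|\nu|\sin t]}{\sin t}\leq7.2\gamma .
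\end{equation}

\begin{lem}\label{lem:modes}
For $D\geq0$ we can write $Q=a(s)+E+J$, where $|a''+\kappa^2a|\leq3.6\gamma$ and
\[
|E|\leq0.095\ \text{ if }D\geq2,\qquad|\nabla E|\leq\tfrac18\ \text{ if }D\geq2.4,
\]
\[
|E|\leq3\gamma\ \text{ and }\ |E_s|\leq8\gamma\ \text{ if }D\geq\tfrac{\pi N}2-3 .
\]
Moreover, $|a(s_1)|\geq0.8$ for some $s_1$ with $D(s_1)\geq2$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:modes}}
Let $F_k$, $J_k$, $b_k$ be the sine coefficients in $t$ of $\lambda\nu w$, $J\sin t$, $(Q-J)\sin t$. Put $a=b_1$ and $E=\sum_{k\geq2}b_k\sin kt/\sin t$. We have
\[
-J_k''+k^2J_k=F_k\quad\text{on }\R,\qquad-b_k''+(k^2-\lambda)b_k=\lambda J_k\quad\text{for }D\geq0 .
\]
From $|\nu|\sin^2t\leq2\gamma\sin t+\gamma^2$ we get $|F_1|\leq3\gamma$, which gives the bound on $a''+\kappa^2a$. From Lemma \ref{lem:map} and $\int_0^\pi r\ud t\leq\pi(1+\gamma)$ we get $|F_k|\leq7.1\gamma$, and so $\lambda|J_k|\leq9\gamma/k^2$.

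For $k\geq2$ put $\lambda_k=\sqrt{k^2-\lambda}$. Then $b_k$ is the convolution of $\lambda J_k$ with $e^{-\lambda_k|s|}/(2\lambda_k)$, plus two exponentials. Since $|b_k(s_\pm)|\leq1+7.2\gamma$, we obtain
\[
|b_k|,\ \frac{|b_k'|}k\leq\beta_k:=\frac{9\gamma}{k^2\lambda_k^2}+1.03\big(e^{-\lambda_k(s-s_-)}+e^{-\lambda_k(s_+-s)}\big).
\]
The ratio $\sin kt/\sin t$ is bounded by $k$, and its derivative by $k^2/2$. Thus $|E|\leq\sum k\beta_k$ and $|E_s|,2|E_t|\leq\sum k^2\beta_k$. The bounds on $E$ follow from $e^{-\lambda_k\pi(N-5)/2}\leq n^3$ and the following sums over $k\geq2$, evaluated at $\lambda=1.17$:
\begin{gather*}
\sum k^{-1}\lambda_k^{-2}<0.27,\qquad\sum\lambda_k^{-2}<0.78,\qquad\sum ke^{-2\lambda_k}<0.083,\\
\sum k^2e^{-2.4\lambda_k}<0.084,\qquad\sum k^2e^{-4.85\lambda_k}<0.0012 .
\end{gather*}

For the last claim, let $M(s)=\sup_t(|Q|-\rho)$. In all of $\Sigma$,
\[
(\Delta+1)(|w|-\rho\sin t)\geq-\kappa^2|w|-\rho\sin t\geq-0.2\sin t .
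\]
The operator $\Delta+1$ obeys the maximum principle on bounded subrectangles of $\Sigma$, and it annihilates $\sin t$ and $s\sin t$. Hence $M+0.1s^2$ is convex. If $s_*$ is a maximum point of $M$, then $M(s_*)\geq1-7.2\gamma$, and so $M(s)\geq0.976-0.1(s-s_*)^2$. Since $M\leq0$ where $D\leq-2$, this forces $D(s_*)\geq1.12$. Choose $s_1$ within $0.88$ of $s_*$ with $D(s_1)\geq2$. Then $|a(s_1)|\geq M(s_1)-0.095\geq0.8$.
\end{proof1}

It remains to estimate $J_s$ and $Q_t$ at a zero of $Q$. We measure distance by
\[
\varrho(z,\zeta)^2=2(b-p)=4\sinh^2\tfrac{s-\sigma}2+4\sin^2\tfrac{t-\tau}2 ,
\]
and note that $|s-\sigma|\leq\varrho$ and $|z-\zeta|\leq\tfrac\pi2\varrho$.

\begin{lem}\label{lem:zero}
Let $P\in\Sigma$ be a zero of $Q$ with $D\geq\tfrac{\pi N}2-3$, and let $L=\sup|Q|/\varrho(\cdot,P)$. Then
\[
|J(z)-J(P)|\leq(14.4L+7.2)\gamma\varrho(z,P),\qquad|J_s(P)|\leq14.4\gamma L,
\]
\[
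|Q_t(P)|\leq\lambda T(P)(4.4L+0.04).
\]
\end{lem}

\begin{proof1}{Lemma \ref{lem:zero}}
Translate so that $s=0$ at $P$. We have $J=\lambda\int K(\cdot,\zeta)\,\nu Q\sin^2\tau\ud\sigma\ud\tau$, where
\[
K(z,\zeta)=\frac Gp=\frac1{4\pi}\int_{-1}^1\frac{\ud\xi}{b-\xi p}=\frac1{2\pi}\int_{-1}^1\frac{e^{s+\sigma}\ud\xi}{|Z-W|^2},
\]
with $Z=e^s(\cos t,\sin t,0)$ and $W=e^\sigma(\cos\tau,\xi\sin\tau,\sqrt{1-\xi^2}\sin\tau)$. Let $Z_P$ correspond to $P$, and put $l_1=|Z-W|$ and $l_2=|Z_P-W|$. The triangle inequality gives
\[
l_2\,|l_1^{-2}-l_2^{-2}|\leq|Z-Z_P|\big(\tfrac32l_1^{-2}+\tfrac12l_2^{-2}\big).
\]
Since $|Z-Z_P|=e^{s/2}\varrho(z,P)$ and $l_2\geq e^{\sigma/2}\varrho(\zeta,P)$, it follows that
\[
|K(z,\zeta)-e^sK(P,\zeta)|\,\varrho(\zeta,P)\leq e^{(s-\sigma)/2}\varrho(z,P)\big(\tfrac32K(z,\zeta)+\tfrac12e^sK(P,\zeta)\big).
\]
For $s\leq0$, Lemma \ref{lem:potential} with $\alpha=-\tfrac12$ now gives
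\[
|J(z)-e^{-|s|}J(P)|\leq14.4\gamma L\,\varrho(z,P).
\]
By symmetry this also holds for $s\geq0$. With \eqref{eq:J} it gives the first bound. Letting $z\to P$ horizontally from both sides gives $|J_s(P)\pm J(P)|\leq14.4\gamma L$, and hence the second.

For the third, put $u=p/b$ and $R^2=b^2-p^2$. Differentiation gives
\[
2\pi(G_t-G\cot t)=u\sin t\,\frac{\cos t-\cosh(s-\sigma)\cos\tau}{R^2}-(\artanh u-u)\cot t .
\]
The numerator of the fraction is at most $R$ in size, because its square is $R^2-\sinh^2(s-\sigma)\sin^2\tau$. Also $\sin^2\tau\leq2b$, and
\[
u\leq\artanh u,\qquad\artanh u-u\leq u^2\artanh u\cdot\min\Big\{1,\frac1{3(1-u^2)}\Big\}\leq\frac{u^2b\artanh u}{\sqrt3\,R}.
\]
Therefore $|G_t-G\cot t|\leq2.2\,G\sin t/R$. We apply $\pa_t-\cot t$ to \eqref{eq:riesz} at $P$, where the left side becomes $Q_t\sin t$. In the first term on the right we use $|w(\zeta)|\leq L\varrho(\zeta,P)\sin\tau\leq2LR$. In the second we use $R\geq\cosh4.85-1>62$ on the support of $m$.
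\end{proof1}

\begin{proof1}{Proposition \ref{prop:lower}}
Let $P=s_P+it_P$ be a zero of $Q$ with $D\geq\tfrac{\pi N}2-3$, and put $A=|a'(s_P)|$. By Lemma \ref{lem:modes} and \eqref{eq:J}, $|a(s_P)|\leq10.2\gamma$. Also $|s_1-s_P|\leq\tfrac{\pi N}2+0.7\leq8.56/n$. Solving the equation for $a$ starting from $s_P$, we find that $0.8\leq10.2\gamma+(A+3.6\gamma|s_1-s_P|)/\kappa$, and therefore
\begin{equation}\label{eq:A}
A\geq0.14n .
\end{equation}
The same equation gives
\begin{equation}\label{eq:a}
\Big|a(s_P+s)-a(s_P)-a'(s_P)\frac{\sin\kappa s}\kappa\Big|\leq2.7\gamma s^2\qquad\text{for }|s|\leq2.4 .
\end{equation}

We first locate $\Gamma$. Lemma \ref{lem:eigen} provides a zero with $|x-\tfrac{\pi N}2|\leq0.62\pi$. By Lemma \ref{lem:map}, its conformal coordinate $s_0$ has $D(s_0)\geq\tfrac{\pi N}2-2.4$. By \eqref{eq:A} and \eqref{eq:a}, the numbers $a(s_0\pm0.6)$ have opposite signs and size at least $0.082n-11.2\gamma$. This exceeds $10.2\gamma$, which bounds $|Q-a|$ on these two segments. By Lemma \ref{lem:courant}(a), $\Gamma$ lies between their images, and these lie in $|x-\tfrac{\pi N}2|<3<\tfrac{\pi N}4$. This proves the statement about signs. It also shows that $D\geq\tfrac{\pi N}2-3$ on all of $f^{-1}(\Gamma)$.

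Now let $P$ be any point of $f^{-1}(\Gamma)$, and write $\varrho=\varrho(z,P)$. If $\varrho\geq3$, then $|Q(z)|\leq\varrho/3$. If $\varrho<3$, then $|s-s_P|<2.4$ and $D\geq2.4$, so \eqref{eq:a} and Lemmas \ref{lem:modes} and \ref{lem:zero} give
\[
|Q(z)|\leq\big(A+6.5\gamma+\tfrac\pi{16}+7.2\gamma+14.4\gamma L\big)\varrho .
\]
Hence $L\leq\max\{\tfrac13,\,1.06A+0.26\}$. In either case, Lemmas \ref{lem:potential}--\ref{lem:zero} and \eqref{eq:A} show that at $P$
\[
|Q_s|-|Q_t\tan\theta|\geq A-9\gamma-61\gamma L\geq0.02n .
\]

To return to the original coordinates, let $H=\Im f^{-1}$, so that $H_y=\Re(1/f')$. At the point $f(P)$,
\[
|v_x|=|Q_s-Q_t\tan\theta|\,H_y\sin H\geq0.02n\,H_y\sin H .
\]
The boundary of $\Omega_\infty$ has slope and curvature at most $C$, so Harnack's inequality and Hopf's lemma give $H_y\geq c$ on it. By the maximum principle $H_y\geq c$ throughout $\Omega_\infty$, and integrating in $y$ gives $\sin H\geq cS$. Thus $|q_x|=|v_x|/S\geq c/N$ on $\Gamma$. Our normalization has $\|v\|_{L^\infty}\leq1$, so this bound persists when we return to $\|v\|_{L^\infty}=1$.
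\end{proof1}

\end{document}
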